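\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{block}[equation]{}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\jac}{\mathfrak j}
\newcommand{\J}{\mathrm J}
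\newcommand{\AJ}{\mathrm{AJ}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\newpol}[2]{\left\{\begin{array}{c}#1\\ \hline\hline #2\end{array}\right\}}

\title{On the Jacobian polygon, Milnor fibers and multiplicity\\ of nonisolated complex hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:(\C^{n+1},0)\to(\C,0)$ be a holomorphic germ with a critical locus of any dimension. We prove that the Euler characteristics of the Milnor fibers of $f$ at points near the origin, together with $n$, bound all Betti numbers of these fibers, as well as the multiplicity and the {\L}ojasiewicz gradient exponent of $f$. The bound is explicit, and uses no information about the monodromy.

The proof rests on two inequalities between the Jacobian polygons of generic linear sections of $f$, which we derive from an identity on an embedded resolution. They show that Sigur{\dh}sson's alternating Jacobian polygon keeps its positivity for nonisolated singularities above an optimal threshold, which is set by the neighboring singular points.

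For a projective hypersurface, we deduce that the complement has nonzero Euler characteristic once the degree reaches this threshold and is at least three. This proves the metric version of Zariski's multiplicity conjecture for a class of germs whose tangent cones have singular loci of arbitrary dimension. The class includes all germs whose projectivized tangent cones have components with only Morse--Bott singularities. The conjecture in full remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{block}
Let $f:(\C^{n+1},0)\to(\C,0)$ be a nonzero holomorphic germ with zero set $X$, and write $F_p$ for its Milnor fiber at $p\in X$. If the singularity is isolated, then $F_0$ is a bouquet of spheres. The single number $\chi(F_0)$ then determines the Milnor number, which in turn bounds the multiplicity and the {\L}ojasiewicz exponent.

For nonisolated singularities this argument is not available. The homology of $F_0$ is spread over many degrees, and it can cancel in the Euler characteristic. The same cancellation is what keeps the metric version of Zariski's multiplicity conjecture open, as we explain in \ref{block:zariski}. In this paper we show that the amount of cancellation at a point is limited by the singularities next to it.

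We measure singularities by the least exponent $\theta(f,p)\in[0,1)$ for which an inequality $|f|^{\theta}\le c\|\nabla f\|$ holds near $p$, or rather by
\[
 q(f,p)=\frac1{1-\theta(f,p)},\qquad
 q^*(f,0)=\limsup_{X\setminus\{0\}\,\ni\, p\to0}q(f,p).
\]
We call $q(f,p)$ the \emph{gradient quotient}. It equals $1$ at a regular point, $2$ at a Morse--Bott point, and $k$ at an ordinary $k$-fold point. At an isolated singularity, we have $q^*(f,0)=1$, and $q(f,0)-1$ is the usual {\L}ojasiewicz exponent \cite{Tei}.

The restriction of $f$ to a generic linear subspace of dimension $d+1$ has a polar curve, and hence a Jacobian polygon $\J^{(d+1)}$ in the sense of Teissier \cite{Tei}. For isolated singularities, Sigur{\dh}sson \cite{Sig} introduced the alternating sum $\AJ$ of these polygons. Using a filtration of a Morse--Smale complex, he proved an inequality between consecutive polygons, and deduced that $\AJ$ detects the {\L}ojasiewicz exponent. His inequality is the case $q^*=1$ of the first one below. Here $h$ and $\ell$ denote the height and length of a polygon, and subscripts denote truncation by slope.
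\end{block}

\begin{thmA}[\ref{thm:ineq}, \ref{cor:pos}]\label{A}
Let $f$ be any nonzero germ vanishing at $0$, and set $q^*=q^*(f,0)$. For all $\alpha>0$ and $d=1,\dots,n$,
\[
 h\big(\J^{(d+1)}_{\ge\alpha}\big)\ge
 \frac{\ell\big(\J^{(d)}_{\ge\alpha}\big)}{q^*}-h\big(\J^{(d)}_{\ge\alpha}\big),
 \qquad
 h\big(\J^{(d+1)}_{<\alpha}\big)\le
 \ell\big(\J^{(d)}_{<\alpha}\big)-h\big(\J^{(d)}_{<\alpha}\big).
\]
If $q(f,0)>2q^*$, then $\AJ$ has degree $q(f,0)$ and a positive leading coefficient. The factor $2$ cannot be lowered.
\end{thmA}

\begin{block}
Up to sign, the length of $\AJ$ is $\chi(F_0)$. The first inequality says that the steep part of $\AJ$ cannot cancel within itself, and the second says that the remaining part is small. Together they give our main result. The classical upper bounds for the Betti numbers of $F_0$ are in terms of analytic data, namely polar curves \cite{Le} or L\^e numbers \cite{Mas}. The following one uses Euler characteristics only.
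\end{block}

\begin{thmA}[\ref{thm:bound}]\label{B}
Assume that $|\chi(F_p)|\le C$ for all $p\in X$ in a neighborhood of $0$, and set $Q=(216\,C)^{n!}$. Then
\[
 \mult(f,0)\le q(f,0)\le Q,
\]
and $F_0$ has the homotopy type of a CW complex with at most $Q(Q-1)^d$ cells of dimension $d$, for $d=0,\dots,n$. In particular, $b_d(F_0)\le Q(Q-1)^d$ over any field.
\end{thmA}

\begin{rem}
It is not enough to bound $\chi(F_0)$, since this number vanishes for $x^ay^b$ with any $a,b\ge1$. The dependence on $n$ is also needed. The function $x_0x_1\cdots x_n$ satisfies the hypothesis with $C=1$, while its multiplicity is $n+1$ and its Milnor fiber has the homotopy type of an $n$-torus.
\end{rem}

\begin{block}
For a reduced hypersurface $V\subset\PP^n$, let $q(V)$ be the largest gradient quotient of a local equation of $V$. The number $\chi(\PP^n\setminus V)$ is the alternating sum of the projective degrees of the gradient map, see \cite{DP,Huh12,Alu}. Lower bounds for the last of these degrees, in terms of local invariants at special points, are due to Huh \cite{Huh14} and to Siersma and Tib\u ar \cite{ST}. Theorem \ref{A} compares consecutive degrees, and so it controls the sign of their alternating sum.
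\end{block}

\begin{thmA}[\ref{thm:proj}]\label{C}
Let $V\subset\PP^n$, $n\ge1$, be a reduced hypersurface of degree $e\ge\max\{3,2q(V)\}$, and set $r=e/q(V)-1$. Then
\[
 (-1)^n\chi(\PP^n\setminus V)\ \ge\ \max\{1,(r-1)r^{n-1}\}.
\]
\end{thmA}

\begin{block}\label{block:zariski}
Counterexamples to the topological invariance of multiplicity have recently been announced \cite{OAI}. The \emph{metric Zariski conjecture} asserts that the multiplicity of a reduced hypersurface germ is invariant under ambient bi-Lipschitz homeomorphisms. Fernandes and Sampaio \cite{FS} reduced it to the irreducible components $V$ of the projectivized tangent cone, and settled the case $\chi(\PP^n\setminus V)\ne0$. Sampaio \cite{Sam26a} has now settled the case $\dim\Sing V\le1$, and hence the conjecture in $\C^4$. He explains that his method stops there, since it requires control of the degrees and Chern classes of the singular strata. Theorem \ref{C} requires no such control.

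We say that $V$ has \emph{Morse--Bott singularities} if, near each singular point, it is defined by a quadratic form in suitable analytic coordinates.
\end{block}

\begin{thmA}[\ref{thm:zariski}]\label{D}
Let $(X,0)$ and $(X',0)$ be reduced hypersurface germs in $\C^{n+1}$, and assume that a bi-Lipschitz homeomorphism of $(\C^{n+1},0)$ maps $X$ onto $X'$. Assume that each irreducible component $V$ of the projectivized tangent cone of $X$ either satisfies $\deg V\ge2q(V)$, or has Morse--Bott singularities. Then $\mult(X,0)=\mult(X',0)$.
\end{thmA}

There is no hypothesis on $X'$, on $n$, or on the dimension of any singular locus. Theorem \ref{D} does not, however, settle the conjecture, even in $\C^5$.

\begin{block}
Section \ref{s:polygon} contains notation. In Section \ref{s:res} we express the Jacobian polygons by intersection numbers on a resolution. Theorem \ref{A} is proved in Section \ref{s:nonneg}, by an argument which does not use \cite{Sig}. Theorems \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{s:euler}, \ref{s:hom} and \ref{s:mult}. In Section \ref{s:future} we describe what is left open.
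\end{block}

\section{Newton polygons and the gradient quotient}\label{s:polygon}

\begin{block}
We use the additive notation of \cite{Tei,Sig}. A \emph{polygon} is an element of the Abelian group generated by the symbols $\newpol{m}{k}$, with $m,k$ positive integers, subject to
\[
 \newpol{cm}{ck}=c\newpol{m}{k},\qquad c=1,2,\dots.
\]
The symbol $\newpol{m}{k}$ has \emph{slope} $m/k$, \emph{length} $m$ and \emph{height} $k$. Length and height extend to homomorphisms $\ell$ and $h$.

The group is free on the symbols with $\gcd(m,k)=1$. For a polygon $N$, we write $N_{\ge\alpha}$ for the sum of its terms of slope at least $\alpha$, and $N_{<\alpha}=N-N_{\ge\alpha}$. The \emph{degree} of $N$ is the largest slope occurring in it, and the corresponding coefficient is its \emph{leading coefficient}. We set $\deg 0=-\infty$. If $N$ has nonnegative coefficients, then
\begin{equation}\label{eq:lh}
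 \ell(N_{\ge\alpha})\ge\alpha\,h(N_{\ge\alpha}),\qquad
 \ell(N_{<\alpha})\le\alpha\,h(N_{<\alpha}).
\end{equation}
\end{block}

\begin{block}\label{block:q}
Throughout, $f$ is a nonzero germ with $f(0)=0$, not necessarily reduced. The numbers $q(f,p)$ and $q^*(f,0)$ are as in the introduction, with $q^*(f,0)=1$ if $n=0$. They are finite by \eqref{eq:q} below.

The gradient quotient does not change under a change of coordinates, or when a dummy variable is added. Since $\theta<1$, it does not change when $f$ is multiplied by a unit. For germs $f_1,f_2$ in disjoint sets of variables, with gradient quotients $q_1,q_2$, we have
\begin{equation}\label{eq:product}
 q(f_1f_2,0)\le q_1+q_2.
\end{equation}
Indeed, for some constant $c>0$,
\[
 \frac{\|\nabla(f_1f_2)\|}{|f_1f_2|}
 \ge c\max\big\{|f_1|^{-1/q_1},|f_2|^{-1/q_2}\big\}
 \ge c\,|f_1f_2|^{-1/(q_1+q_2)}.
\]
\end{block}

\section{Embedded resolutions and polar curves}\label{s:res}

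\begin{block}\label{block:res}
The material in this section is close to the classical theory of polar varieties \cite{Tei,LJT}. We include proofs, as we need it for arbitrary critical loci.

Let $B$ be a small ball around $0$, in which the critical locus $\Sigma$ of $f$ is contained in $X$. Let $\m$ be the ideal of the origin, and $\jac$ the ideal generated by the partial derivatives of $f$. Choose a projective modification $\pi:Y\to B$ with $Y$ smooth, which is an isomorphism outside $\Sigma\cup\{0\}$, such that $\m\OO_Y$ and $\jac\OO_Y$ are invertible and $\pi^{-1}(X)$ is a simple normal crossing divisor. Let $D_i$, $i\in I$, be those components of this divisor which meet $\pi^{-1}(0)$. Shrinking $B$, we assume that there are no others. Set
\[
 m_i=\ord_{D_i}(f),\qquad n_i=\ord_{D_i}(\m),\qquad a_i=\ord_{D_i}(\jac),\qquad
 I_0=\{i\in I\mid n_i>0\}.
\]
Then $\pi^{-1}(0)$ is the union of the projective manifolds $D_i$, $i\in I_0$. We write $D_i^\circ$ for the set of points of $D_i$ which lie on no other component.

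The form $d(f\circ\pi)$ vanishes to order $m_i-1$ along $D_i$, so $a_i<m_i$. Since $\pi$ is proper, an inequality $|f|^\theta\le c\|\nabla f\|$ holds near $p\in X$ if and only if $\theta m_i\ge a_i$ for every $D_i$ meeting $\pi^{-1}(p)$. Therefore,
\begin{equation}\label{eq:q}
 q(f,p)=\max_{p\in\pi(D_i)}\frac{m_i}{m_i-a_i},\qquad
 q^*(f,0)=\max_{i\in I\setminus I_0}\frac{m_i}{m_i-a_i},
\end{equation}
where $n\ge1$ in the second formula.
\end{block}

\begin{block}
The coordinates and the partial derivatives of $f$ define a holomorphic map
\[
 \Phi=\big([x],[df(x)]\big):Y\longrightarrow\PP^n\times\check\PP^n.
\]
Let $u,v\in H^2(Y)$ be the pullbacks of the two hyperplane classes. We have
\begin{equation}\label{eq:classes}
 u=-\sum_{j\in I}n_j[D_j],\qquad v=-\sum_{j\in I}a_j[D_j],\qquad 0=\sum_{j\in I}m_j[D_j].
\end{equation}
\end{block}

\begin{definition}
For $i\in I_0$ and $d=0,\dots,n$, set $g_i^{(d)}=D_i\cdot u^{n-d}v^d\ge0$. We call $D_i$ \emph{polar} if one of these numbers is nonzero, that is, if $\dim\Phi(D_i)=n$. The \emph{Jacobian polygons} and the \emph{alternating Jacobian polygon} of $f$ are
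\[
 \J^{(d+1)}=\sum_{i\in I_0}g_i^{(d)}\newpol{m_i}{n_i},\qquad
 \AJ=\sum_{d=0}^n(-1)^{n-d}\J^{(d+1)}.
\]
\end{definition}

Lemma \ref{lem:polar} shows that these are the polygons of \cite{Tei,Sig} when the singularity is isolated. Denote by $\mathcal I=\{\langle\xi,x\rangle=0\}\subset\PP^n\times\check\PP^n$ the incidence variety.

\begin{lemma}\label{lem:legendre}
If $D_i$ is polar, then $\Phi(D_i)\not\subset\mathcal I$ and $m_i=a_i+n_i$.
\end{lemma}

\begin{proof}
Let $t$ be a local equation of $D_i$ at a point of $D_i^\circ$. Write $\pi=t^{n_i}y$ and $(\nabla f)\circ\pi=t^{a_i}\eta$, where $y$ and $\eta$ are nowhere vanishing holomorphic vectors. Then
\begin{equation}\label{eq:df}
 d(f\circ\pi)=t^{a_i+n_i}\Big(n_i\langle\eta,y\rangle\frac{dt}t+\langle\eta,dy\rangle\Big).
\end{equation}
The left hand side is $t^{m_i}$ times a logarithmic form with nonzero residue. Hence $m_i\ge a_i+n_i$, with equality if and only if $\langle\eta,y\rangle$ does not vanish identically on $D_i$.

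Assume that it does vanish identically. Then the bracket in \eqref{eq:df} is $t$ times a logarithmic form, so $\langle\eta,dy\rangle$ restricts to zero on $D_i$. This says that $\Phi(D_i)$ is an integral subvariety of the standard contact structure on $\mathcal I$. Since $\dim\mathcal I=2n-1$, we get $\dim\Phi(D_i)\le n-1$, and $D_i$ is not polar.
\end{proof}

\begin{block}
Given linear coordinates $x_0,\dots,x_n$, let $H^{(d+1)}=\{x_{d+1}=\dots=x_n=0\}$. Let $P^{(d+1)}$ be the germ at $0$ of the closure of
\[
 \big\{x\in H^{(d+1)}\setminus(\Sigma\cup\{0\})\ \big|\ \partial_{x_0}f=\dots=\partial_{x_{d-1}}f=0\big\}.
\]
\end{block}

\begin{lemma}\label{lem:polar}
For generic coordinates, $P^{(d+1)}$ is a reduced curve, or empty. For each $i\in I_0$ it has $g_i^{(d)}$ branches whose strict transforms meet $D_i^\circ$ transversely, and it has no other branches. Along such a branch, $f$ has order $m_i$ and $x_d$ has order $n_i$.
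\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $\Lambda\subset\PP^n\times\check\PP^n$ be given by
\[
 x_{d+1}=\dots=x_n=0,\qquad \xi_0=\dots=\xi_{d-1}=0.
\]
The group $\mathrm{GL}_{n+1}(\C)$ has two orbits on $\PP^n\times\check\PP^n$, namely $\mathcal I$ and its complement. On $\Lambda$ we have $\langle\xi,x\rangle=\xi_dx_d$, so $\Lambda$ meets each orbit in codimension $n$.

Let $W\subset\pi^{-1}(0)$ be the complement of the union of the sets $D_i^\circ\setminus\Phi^{-1}(\mathcal I)$ with $D_i$ polar. By Lemma \ref{lem:legendre}, $\dim\Phi(W)<n$. We apply Kleiman's transversality theorem \cite{Kle} on each orbit. For generic coordinates, it shows that $\Lambda$ misses $\Phi(W)$, and that $\Phi|_{D_i}$ is transverse to $\Lambda$ for every $i\in I_0$.

Thus, near $\pi^{-1}(0)$, the space $\Phi^{-1}(\Lambda)$ consists of smooth curves, of which $g_i^{(d)}$ cross $D_i^\circ$ transversely. Their images are the branches of $P^{(d+1)}$. At the crossing points we have $\xi_dx_d\ne0$ in homogeneous coordinates, so $x_d$ generates $\m\OO_Y$ there. This gives the orders.
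\end{proof}

\begin{block}\label{block:le}
In particular, $P^{(d+1)}$ is the polar curve of $f|_{H^{(d+1)}}$ with respect to $x_d$, the polygons do not depend on $\pi$, and
\begin{equation}\label{eq:J1}
 \J^{(1)}=\newpol{\mult(f,0)}{1}.
\end{equation}
We recall L\^e's attaching theorem \cite{Le}, see also \cite{Mas}, which holds for any critical locus. Up to homotopy, the Milnor fiber of a germ in $d+1$ variables is obtained from that of a generic hyperplane section by attaching $d$-cells. Their number is the sum of the orders of the germ along the branches of its polar curve. By induction, $F_0$ has the homotopy type of a CW complex with $\ell(\J^{(d+1)})$ cells of dimension $d$, and so
\begin{equation}\label{eq:chi}
 (-1)^n\chi(F_0)=\ell(\AJ).
\end{equation}
\end{block}

\begin{lemma}\label{lem:degree}
We have $\deg\J^{(d+1)}\le q(f,0)$ for all $d$. If $q(f,0)>q^*(f,0)$, then $\deg\J^{(n+1)}=q(f,0)$.
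\end{lemma}

\begin{proof}
For a polar divisor, $m_i/n_i=m_i/(m_i-a_i)$ by Lemma \ref{lem:legendre}. The first claim follows by \eqref{eq:q}.

For the second, note that $q(f,0)>1$, so $\jac$ is a proper ideal. By \cite{LJT}, the exponent $\theta(f,0)$ equals $\ord_E(\jac)/\ord_E(f)$ for some component $E$ of the divisor defined by $\jac$ on its normalized blow-up. The map $\pi$ factors through this blow-up, so some $D_i$ maps birationally onto $E$. Since $q(f,0)>q^*(f,0)$, \eqref{eq:q} gives $i\in I_0$. Hence $E$ lies over the origin, and the partial derivatives of $f$ define a finite map $E\to\check\PP^n$. It follows that $g_i^{(n)}>0$ and $m_i/n_i=q(f,0)$.
\end{proof}

\section{Nonnegativity for the alternating Jacobian polygon}\label{s:nonneg}

\begin{block}
Both inequalities of Theorem \ref{A} come from a discrete form of Green's identity on the dual graph of $\pi^{-1}(X)$. Fix $d\in\{1,\dots,n\}$. For $i\in I_0$ and $j\in I$, set
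\[
 c_{ij}=D_i\cdot D_j\cdot u^{n-d}v^{d-1}.
\]
This is defined because $D_i$ is compact, and $c_{ij}=c_{ji}$ when $j\in I_0$ too. The classes $u$ and $v$ are nef on compact subvarieties, so $c_{ij}\ge0$ for $i\ne j$.
\end{block}

\begin{lemma}\label{lem:green}
Let $\tau\in\R$, and set $b_j=a_j-\tau m_j$. For every subset $S\subset I_0$,
\begin{equation}\label{eq:green}
 \sum_{i\in S}\Big(n_i\,g_i^{(d)}-b_i\,g_i^{(d-1)}\Big)
 =\sum_{i\in S}\ \sum_{j\in I\setminus S}(b_in_j-n_ib_j)\,c_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Intersecting \eqref{eq:classes} with $D_i\cdot u^{n-d}v^{d-1}$ gives
\[
 \sum_{j\in I}n_jc_{ij}=-g_i^{(d-1)},\qquad \sum_{j\in I}b_jc_{ij}=-g_i^{(d)}.
\]
The left hand side of \eqref{eq:green} is therefore $\sum_{i\in S}\sum_{j\in I}(b_in_j-n_ib_j)c_{ij}$. The summand is antisymmetric in $i,j\in S$, so the terms with $j\in S$ cancel.
\end{proof}

\begin{thm}\label{thm:ineq}
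Set $q^*=q^*(f,0)$. For $\alpha>0$ and $d=1,\dots,n$, we have
\begin{align}
 h\big(\J^{(d+1)}_{\ge\alpha}\big)&\ge\frac1{q^*}\,\ell\big(\J^{(d)}_{\ge\alpha}\big)-h\big(\J^{(d)}_{\ge\alpha}\big),\label{eq:lower}\\
 h\big(\J^{(d+1)}_{<\alpha}\big)&\le\ell\big(\J^{(d)}_{<\alpha}\big)-h\big(\J^{(d)}_{<\alpha}\big).\label{eq:upper}
\end{align}
\end{thm}

\begin{proof}
For \eqref{eq:lower}, apply Lemma \ref{lem:green} with
\[
 \tau=1-\frac1{q^*},\qquad S=\Big\{i\in I_0\ \Big|\ \frac{b_i}{n_i}\ge\frac\alpha{q^*}-1\Big\}.
\]
Let $i\in S$ and $j\notin S$. If $j\in I_0$, then $b_j/n_j<b_i/n_i$. If $j\notin I_0$, then $n_j=0$, and $b_j\le0$ by \eqref{eq:q}. In either case $b_in_j-n_ib_j\ge0$, so the right hand side of \eqref{eq:green} is nonnegative.

Only polar divisors contribute to the left hand side. For these, Lemma \ref{lem:legendre} gives $b_i=m_i/q^*-n_i$, and so $i\in S$ if and only if $m_i/n_i\ge\alpha$. The left hand side is thus
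\[
 h\big(\J^{(d+1)}_{\ge\alpha}\big)-\frac1{q^*}\,\ell\big(\J^{(d)}_{\ge\alpha}\big)+h\big(\J^{(d)}_{\ge\alpha}\big).
\]

For \eqref{eq:upper}, take $\tau=0$ and $S=\{i\in I_0\mid a_i/n_i<\alpha-1\}$. For $i\in S$ and $j\notin S$, we have either $j\in I_0$ and $a_j/n_j>a_i/n_i$, or $n_j=0$ and $a_j\ge0$. The right hand side of \eqref{eq:green} is now nonpositive. A polar divisor has $b_i=m_i-n_i$, and belongs to $S$ if and only if $m_i/n_i<\alpha$. This gives \eqref{eq:upper}.
\end{proof}

\begin{cor}\label{cor:lengths}
We have
\begin{align}
 \ell\big(\J^{(d+1)}_{\ge\alpha}\big)&\ge\Big(\frac\alpha{q^*}-1\Big)\,\ell\big(\J^{(d)}_{\ge\alpha}\big)
 &&\text{for }\alpha>0,\ 1\le d\le n,\label{eq:growth}\\
 \ell\big(\J^{(d+1)}_{<\alpha}\big)&\le\alpha(\alpha-1)^d
 &&\text{for }\alpha\ge1,\ 0\le d\le n.\label{eq:small}
\end{align}
\end{cor}

\begin{proof}
For \eqref{eq:growth}, multiply \eqref{eq:lower} by $\alpha$ and use \eqref{eq:lh} on both sides. Next, \eqref{eq:upper} and \eqref{eq:lh} give $h(\J^{(d+1)}_{<\alpha})\le(\alpha-1)h(\J^{(d)}_{<\alpha})$. Since $h(\J^{(1)})=1$, we get $h(\J^{(d+1)}_{<\alpha})\le(\alpha-1)^d$, and \eqref{eq:small} follows from \eqref{eq:lh}.
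\end{proof}

\begin{cor}\label{cor:pos}
Let $n\ge1$ and $q=q(f,0)$. If $2q^*<\alpha\le q$ and $r=\alpha/q^*-1$, then
\begin{equation}\label{eq:pos}
 \ell(\AJ_{\ge\alpha})\ge\Big(1-\frac1r\Big)q>0.
\end{equation}
In particular, if $q>2q^*$, then $\AJ$ has degree $q$ and a positive leading coefficient.
\end{cor}

\begin{proof}
Set $\ell_d=\ell(\J^{(d+1)}_{\ge\alpha})$. By \eqref{eq:growth}, we have $\ell_d\ge r\ell_{d-1}$, where $r>1$. Hence
\[
 \ell(\AJ_{\ge\alpha})=(\ell_n-\ell_{n-1})+(\ell_{n-2}-\ell_{n-3})+\cdots
 \ \ge\ \ell_n-\ell_{n-1}\ \ge\ \Big(1-\frac1r\Big)\ell_n.
\]
By Lemma \ref{lem:degree}, $\J^{(n+1)}$ contains a symbol of slope $q$, so $\ell_n\ge q$. This proves \eqref{eq:pos}. By the same lemma, no slope larger than $q$ occurs in $\AJ$, so the last claim is the case $\alpha=q$.
\end{proof}

\begin{rem}
For $n=0$ the last claim is immediate from \eqref{eq:J1}. The factor $2$ is optimal: for $f=x^ay^a$ we have $q^*=a$ and $q=2a$, whereas $\J^{(2)}=\J^{(1)}$, so that $\AJ=0$.
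\end{rem}

The next corollary is a nonisolated counterpart of the inequality $\mu\ge(e-1)^{n+1}$ between the Milnor number and the multiplicity.

\begin{cor}
Let $n\ge1$ and $e=\mult(f,0)$. If $r=e/q^*-1>1$, then both $b_n(F_0)$ and $(-1)^n\chi(F_0)$ are at least $e(r-1)r^{n-1}$.
\end{cor}

\begin{proof}
Since $f\in\m^e$, all slopes $m_i/n_i$ are at least $e$. By \eqref{eq:growth} with $\alpha=e$, the numbers of cells $\ell_d=\ell(\J^{(d+1)})$ in \ref{block:le} satisfy $\ell_0=e$ and $\ell_d\ge r\ell_{d-1}$. Both quantities are then at least $\ell_n-\ell_{n-1}\ge(r-1)\ell_{n-1}\ge e(r-1)r^{n-1}$.
\end{proof}

\section{The {\L}ojasiewicz exponent from Euler characteristics}\label{s:euler}

\begin{block}
We prove Theorem \ref{B} by induction on $n$. Proposition \ref{prop:step} bounds $q(f,0)$ in terms of $\chi(F_0)$ and $q^*(f,0)$. Lemma \ref{lem:slice} bounds $q^*(f,0)$ by a gradient quotient in fewer variables. The hyperplane used there is taken through a nearby point, transversely to a stratification, so that no new Euler characteristics appear.
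\end{block}

\begin{prop}\label{prop:step}
If $n\ge1$, then
\[
 q(f,0)\le2|\chi(F_0)|+2\big(3q^*(f,0)\big)^n.
\]
\end{prop}

\begin{proof}
Set $q=q(f,0)$ and $\alpha=3q^*(f,0)$. We may assume that $q\ge\alpha$. Then \eqref{eq:pos} holds with $r=2$, so $\ell(\AJ_{\ge\alpha})\ge q/2$. The term with $d=n$ enters $\AJ$ with a positive sign, so \eqref{eq:small} gives
\[
 \ell(\AJ_{<\alpha})\ge-\sum_{d=0}^{n-1}\alpha(\alpha-1)^d\ge-\alpha^n.
\]
By \eqref{eq:chi}, we conclude that $(-1)^n\chi(F_0)\ge q/2-\alpha^n$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $n\ge1$. Arbitrarily close to $0$ there is a point $p\in X$, and an affine hyperplane $L\ni p$, such that:
\begin{enumerate}
\item $f|_L$ is not identically zero near $p$, and $q(f|_L,p)\ge q^*(f,0)$;
\item at every point of $X\cap L$ near $p$, the Milnor fibers of $f|_L$ and of $f$ have the same Euler characteristic.
\end{enumerate}
\end{lemma}

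\begin{proof}
Fix a Whitney stratification of the pair $(B,X)$. By \eqref{eq:q}, there is a $j\notin I_0$ with $q^*(f,0)=m_j/(m_j-a_j)$. The map $\pi$ is not locally constant on $D_j$. We can therefore choose $y\in D_j^\circ$, as close to $\pi^{-1}(0)$ as we wish, such that $\pi|_{D_j}$ has nonzero differential at $y$, and $p=\pi(y)$ lies in a stratum $T$ of positive dimension. Choose a linear form $\lambda$ which vanishes neither on $d\pi(T_yD_j)$ nor on $T_pT$, and let $L=\{\lambda=\lambda(p)\}$.

Near $y$, the hypersurface $\pi^{-1}(L)$ is smooth and transverse to $D_j$. It thus contains an arc through $y$ which is transverse to $D_j$. Along the image of this arc in $L$, the function $f$ has order $m_j$ and $\nabla f$ has order $a_j$. The gradient of $f|_L$ then has order at least $a_j$. Hence $\theta(f|_L,p)\ge a_j/m_j$, which proves (i).

By Whitney's condition (a), $L$ is transverse to all strata near $p$. Nearby cycles commute with restriction to a submanifold transverse to a Whitney stratification of $(B,X)$, see \cite[Lemma 4.3.4]{Sch}. Taking stalks gives (ii).
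\end{proof}

\begin{thm}\label{thm:bound}
Assume that $|\chi(F_p)|\le C$ for all $p\in X$ in a neighborhood of $0$, and set $Q=(216\,C)^{n!}$. Then $\mult(f,0)\le q(f,0)\le Q$, and $F_0$ has the homotopy type of a CW complex with at most $Q(Q-1)^d$ cells of dimension $d$, for $d=0,\dots,n$.
\end{thm}

\begin{proof}
At a general point of $X$, the Milnor fiber is homotopy equivalent to a nonempty finite set, so $C\ge1$. Define
\[
 Q_0=C,\qquad Q_n=2C+2(3Q_{n-1})^n.
\]
We claim that $q(f,0)\le Q_n$. If $n=0$, then $f$ is a unit times $x_0^e$, and $q(f,0)=e=\chi(F_0)$. If $n\ge1$, choose $p$ and $L$ as in Lemma \ref{lem:slice}. The germ of $f|_L$ at $p$ satisfies the hypothesis with the same $C$. By induction, $q^*(f,0)\le q(f|_L,p)\le Q_{n-1}$, and the claim follows from Proposition \ref{prop:step}.

Now $27Q_1=216\,C$. For $n\ge2$ we have $Q_n\le3(3Q_{n-1})^n$, and so $27Q_n\le(27Q_{n-1})^n$. Thus $Q_n\le Q$.

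By Lemma \ref{lem:degree}, all slopes of all the polygons $\J^{(d+1)}$ are at most $q(f,0)\le Q$. For $d=0$, this says that $\mult(f,0)\le q(f,0)$. Letting $\alpha$ decrease to $Q$ in \eqref{eq:small}, we find $\ell(\J^{(d+1)})\le Q(Q-1)^d$. The statement on cells follows from \ref{block:le}.
\end{proof}

\section{Homogeneous functions}\label{s:hom}

\begin{block}
Let $n\ge1$, and let $f$ be a reduced homogeneous polynomial of degree $e$, defining $V\subset\PP^n$. Where $x_0\ne0$, we have $f=x_0^e\,f(1,x_1/x_0,\dots,x_n/x_0)$. By \ref{block:q}, it follows that $q^*(f,0)=q(V)$.

The curve $P^{(d+1)}$ is a cone, hence a union of lines. Let $g_d$ be their number. By Lemma \ref{lem:polar},
\[
 \J^{(d+1)}=g_d\newpol{e}{1}.
\]
The Milnor fiber $F_0\cong f^{-1}(1)$ is an unramified cover of $\PP^n\setminus V$ of degree $e$. Thus \eqref{eq:chi} becomes the known formula \cite{DP,Huh12}
\begin{equation}\label{eq:chiU}
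 \chi(\PP^n\setminus V)=\sum_{d=0}^n(-1)^dg_d.
\end{equation}
We have $g_0=1$. Applying \eqref{eq:chiU} on a generic line in $\PP^n$ gives $g_1=e-1$. The last number, $g_n$, is the degree of the gradient map $\PP^n\dashrightarrow\check\PP^n$.
\end{block}

\begin{thm}\label{thm:proj}
Set $r=e/q(V)-1$. Then $g_d\ge r\,g_{d-1}$ for $d=1,\dots,n$. If $e\ge\max\{3,2q(V)\}$, then
\[
 (-1)^n\chi(\PP^n\setminus V)\ge\max\{1,(r-1)r^{n-1}\}.
\]
\end{thm}

\begin{proof}
The first statement is \eqref{eq:growth} with $\alpha=e$. If $e\ge2q(V)$, then $r\ge1$, and every bracket in
\[
 (-1)^n\chi(\PP^n\setminus V)=(g_n-g_{n-1})+(g_{n-2}-g_{n-3})+\cdots
\]
is nonnegative. The first bracket is at least $(r-1)g_{n-1}\ge(r-1)r^{n-1}$. The sum ends with $g_0=1$ if $n$ is even, and with $g_1-g_0=e-2\ge1$ if $n$ is odd.
\end{proof}

\begin{cor}
If the Hessian determinant of $f$ vanishes identically, then $e\le q(V)$. If the gradient map of $f$ is birational and $e\ge3$, then $e<2q(V)$.
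\end{cor}

\begin{proof}
If $e>q(V)$, then $g_n\ge r^n>0$, so the gradient map is dominant. If $e\ge2q(V)$, then $g_n\ge g_1=e-1$.
\end{proof}

\begin{example}\label{ex:sharp}
The bounds in Theorem \ref{thm:proj} are sharp in the following sense.
\begin{enumerate}
\item For $e\ge2$ general lines in $\PP^2$, we have $q(V)=2$ and $g_2=(e-1)(e-2)/2=r\,g_1$.
\item The $3\times3$ determinant defines an irreducible cubic $V\subset\PP^8$. Near a matrix of rank one, it is given by a $2\times2$ determinant, so $q(V)=2$ and $e=2q(V)-1$. The Milnor fiber is $\mathrm{SL}_3(\C)$, which has Euler characteristic zero.
\item Let $f=(x_0^a+x_1^a)(x_2^a+x_3^a)$. At a point of $V$, each factor is a unit or has gradient quotient at most $a$, and at least one factor is a unit or regular. By \eqref{eq:product}, $q(V)\le a+1$, so $e\ge2q(V)-2$. Scaling $(x_0,x_1)$ defines a $\C^*$-action on $\PP^3\setminus V$ without fixed points, so $\chi(\PP^3\setminus V)=0$.
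\end{enumerate}
\end{example}

\section{Multiplicity and bi-Lipschitz homeomorphisms}\label{s:mult}

\begin{block}\label{block:known}
We use the following results, all of which are recalled in \cite{Sam26a,Sam26b}. Hypersurfaces are reduced in this section.
\begin{enumerate}
\item\label{it:cone} (\cite{Sam16,FS}) Assume that a bi-Lipschitz homeomorphism of $(\C^{n+1},0)$ maps $X$ onto $X'$. Then there is a bi-Lipschitz homeomorphism $\Psi$ of $\C^{n+1}$, fixing $0$, which maps the irreducible components $Z_1,\dots,Z_s$ of the tangent cone of $X$ onto the components $Z'_1,\dots,Z'_s$ of that of $X'$. Moreover, there are positive integers $k_i$ with
\[
 \mult(X,0)=\sum_ik_i\deg Z_i,\qquad \mult(X',0)=\sum_ik_i\deg Z'_i.
\]
\item\label{it:lef} (\cite{FS}, \cite[\S2.2]{Sam26a}) Let $Z,Z'$ be the cones over irreducible hypersurfaces $V,V'\subset\PP^n$. If a homeomorphism of $\C^{n+1}$ fixing $0$ maps $Z$ onto $Z'$, and $\chi(\PP^n\setminus V)\ne0$, then $\deg V=\deg V'$.
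\item\label{it:low} Smoothness of a hypersurface germ is invariant under ambient homeomorphisms \cite{AC,Le}. Multiplicity two, and the rank of the Hessian of a reduced equation at a singular point, are invariant under ambient bi-Lipschitz homeomorphisms \cite{FJS}.
\end{enumerate}
\end{block}

\begin{prop}\label{prop:cones}
Let $Z,Z'$ be the cones over irreducible hypersurfaces $V,V'\subset\PP^n$, and let $\Psi$ be a homeomorphism of $\C^{n+1}$ with $\Psi(0)=0$ and $\Psi(Z)=Z'$. Then $\deg V=\deg V'$ in each of the following cases:
\begin{enumerate}
\item $\deg V\ge\max\{3,2q(V)\}$;
\item $\Psi$ is bi-Lipschitz and $V$ has Morse--Bott singularities.
\end{enumerate}
\end{prop}

\begin{proof}
Case (i) follows from Theorem \ref{thm:proj} and \ref{block:known}\ref{it:lef}.

For (ii), we first show that $q(V')\le2$. By \ref{block:known}\ref{it:low}, $\Psi$ maps $\Sing Z$ onto $\Sing Z'$. Let $p\ne0$ be a singular point of $Z$, near which $Z$ is defined by a quadratic form of rank $k$. Then $\Sing Z$ has dimension $n+1-k$ at $p$, and so does $\Sing Z'$ at $\Psi(p)$. By \ref{block:known}\ref{it:low} and the splitting lemma, $Z'$ has a local equation
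\[
 y_1^2+\dots+y_k^2+\psi(w),\qquad w\in\C^{n+1-k},
\]
at $\Psi(p)$. Its singular locus lies in $\{y=0,\ \psi(w)=0\}$, so $\psi$ vanishes identically. Hence $q(V')\le2$, and clearly $q(V)\le2$ as well.

If one of the two degrees is at least $4$, we can now apply (i) to $\Psi$ or to $\Psi^{-1}$. If one of them is at most $2$, we apply \ref{block:known}\ref{it:low} at the origin. Otherwise, both are equal to $3$.
\end{proof}

\begin{thm}\label{thm:zariski}
Assume that a bi-Lipschitz homeomorphism of $(\C^{n+1},0)$ maps $X$ onto $X'$. Assume that each irreducible component $V$ of the projectivized tangent cone of $X$, with its reduced structure, either satisfies $\deg V\ge2q(V)$, or has Morse--Bott singularities. Then $\mult(X,0)=\mult(X',0)$.
\end{thm}

\begin{proof}
By \ref{block:known}\ref{it:cone}, it suffices to show that $\deg Z_i=\deg Z_i'$ for each $i$. If $\deg Z_i\le2$, this holds by \ref{block:known}\ref{it:low}. Otherwise, Proposition \ref{prop:cones} applies.
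\end{proof}

\begin{rem}
The proof treats one component at a time. By \cite{Sam26a}, we may therefore also allow components with $\dim\Sing V\le1$.
\end{rem}

\begin{example}
Consider the first open dimension, $n+1=5$. Let $V\subset\PP^4$ be a threefold with ordinary singularities, that is, with local equations at its singular points among
\[
 xy,\qquad xyz,\qquad xyzw,\qquad x^2-zy^2,\qquad w(x^2-zy^2).
\]
If $V$ is singular, then it is singular along a surface, so it is not covered by \cite{Sam26a}. Since $|zy^2|=|zy|\,|y^2|^{1/2}$, the gradient quotient of $x^2-zy^2$ is at most $3$. By \eqref{eq:product}, $q(V)\le4$. Thus Theorem \ref{thm:zariski} applies to all such components of degree at least $8$.
\end{example}

\section{Present and future}\label{s:future}

\begin{block}
By Section \ref{s:mult} and \cite{Sam26a}, a counterexample to the metric Zariski conjecture would give irreducible hypersurfaces $V,V'\subset\PP^n$ of different degrees, whose cones are ambient bi-Lipschitz equivalent. Each of them would be singular in dimension at least two, and would have a point whose gradient quotient exceeds half its degree. Example \ref{ex:sharp} shows that the Euler characteristic of the complement can vanish in this range. The remaining cases therefore need an invariant other than this Euler characteristic.
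\end{block}

\begin{question}
The exponent $n!$ in Theorem \ref{thm:bound} comes from iterating Proposition \ref{prop:step}, and we do not claim that it is optimal. For isolated singularities, the bound is linear, since $q(f,0)\le\mu+1\le C+2$. What is the true order of growth of the optimal bound in $C$, for fixed $n$?
\end{question}

\end{document}
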